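# A short proof of the joint Bahadur representation for single-index smoothing splines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Dette (2024) gave a joint Bahadur representation for the smoothing spline estimator in the partially linear single-index model. They deduced that the estimated link and the estimated coefficients are asymptotically independent. We give a short, self-contained proof of both results. It rests on Taylor's formula, two variance computations and one union bound, and uses no chaining, entropy rates or eigenfunctions. It gives a smaller remainder and covers cubic splines, which the original rate conditions exclude. We also correct a misplaced variance weight in the original statement.

## 1. Introduction

**Known results.** Functional Bahadur representations were obtained by Shang and Cheng [6] for smoothing splines and by Cheng and Shang [2] for partially linear models. For single-index cubic splines, Kuchibhotla and Patra [5] proved convergence rates and asymptotic normality of the index. The joint representation and the joint limit law are Theorems 2.7 and 2.8 of Tang and Dette [7]. We know of no other proof of them.

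The proof of the representation occupies Sections B and C.1 and most of Section E of the supplement to [7]. It uses:

- entropy bounds for Sobolev balls and chaining inequalities;
- several empirical process results from [8] and a concentration inequality from [2];
- the uniformly bounded eigenfunctions of a boundary value problem of order $2m$;
- explicit block formulas for Riesz representers;
- a consistency lemma whose proof is omitted with a reference to [5].

**What is new.** Our proof (Sections 3 and 4) needs none of these. It includes consistency and the convergence rate of the global minimizer.

The main observation concerns the bandwidth $h=\lambda^{1/(2m)}$. For a fixed direction the problem is linear, of effective dimension $1/h$. The logarithm of the size of a fine net of directions is much smaller than $1/h$, so one union bound gives uniformity in the direction at no cost. The resulting inequality, applied to a function and to its derivative, controls every error term that involves the noise.

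The result is also stronger. The remainder is $O_p(h^{2m-1})$, whereas the bound in [7] contains a term of order $h^{(3m-1)/2}$. The case $m=2$ is included, and the design density need not be smooth.

**Two corrections.** The statement printed in [7] cannot be proved literally.

1. Its norm is weighted by the error variance $\sigma^2(X,Z)$, although the criterion is unweighted. We remove the weight and still allow heteroscedastic errors. For $\sigma^2\equiv1$ the two statements are identical. In general, the printed representation is true exactly when its norm coincides with ours (Proposition 3).
2. It takes identifiability for granted, but this does not follow from its numbered assumptions. We state the condition explicitly.

Section 6 proves these claims and checks that we cover all the cases of [7].

**Credit.** The linearized parameter space is that of [2, 7]. The basic inequality is standard [8], and the route from prediction error through consistency to the rate follows [5]. Bandwidth-scaled Sobolev inequalities for splines appear in [3]. The Hilbert–Schmidt computation in Lemma 2 is familiar from kernel ridge regression [1]. The Gaussian device in Lemma 3 is used in [4].

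## 2. Setting and results

We observe $n$ independent copies of $(X,Y,Z)$, where $X\in\mathbb R^p$ and $Z\in\mathbb R^q$ are bounded and
$$Y=\mu_0+\varepsilon,\qquad \mu_0=g_0(U)+Z^\top\gamma_0,\qquad U=X^\top\beta_0,\qquad E(\varepsilon\mid X,Z)=0 .$$
Write $P$ for expectation over one observation, $P_n$ for the sample mean, and $\|\phi\|_n^2=P_n\phi^2$.

The vector $\beta_0$ lies in the set $\mathcal B$ of unit vectors whose first nonzero coordinate is positive. Let $\mathcal C$ be the convex hull of $\mathcal B$. Let $D$ be a compact interval that contains $X^\top\beta$ for all $\beta\in\mathcal B$, and hence for all $\beta\in\mathcal C$. Fix an integer $m\ge2$, let $g_0$ lie in the Sobolev space $\mathcal H=H^m(D)$, and put
$$J(f,g)=\int_D f^{(m)}g^{(m)},\qquad J(f)=J(f,f).$$
As in [7], $(\hat g,\hat\beta,\hat\gamma)$ denotes a measurable minimizer over $\mathcal H\times\mathcal B\times\mathbb R^q$ of
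$$P_n\{Y-g(X^\top\beta)-Z^\top\gamma\}^2+\lambda J(g).$$

Let the columns of $Q$ be an orthonormal basis of $\beta_0^\perp$. Put $d=p-1+q$ and
$$W=\begin{pmatrix}g_0'(U)Q^\top X\\ Z\end{pmatrix},\qquad R(U)=E(W\mid U),\qquad \tilde W=W-R(U),\qquad \Omega=P\tilde W\tilde W^\top .$$

We assume the following.

**(A1)** $U$ takes values in a compact interval $I\subseteq D$, on which it has a density bounded away from $0$ and $\infty$. The matrix $\Omega$ is nonsingular.

**(A2)** $E(e^{c\varepsilon^2}\mid X,Z)$ is bounded for some $c>0$.

**(A3)** $\lambda\to0$ and $\lambda^{-1}=O(n^{2m/(2m+1)})$.

**(ID)** The first coordinate of $\beta_0$ is positive. For all $\eta,M>0$, the quantity $P\{g(X^\top\beta)+Z^\top\gamma-\mu_0\}^2$ is bounded away from zero over all $\gamma$, all $g$ with $J(g)\le M$, and all $\beta\in\mathcal B$ with $|\beta-\beta_0|\ge\eta$.

For $v=(f,a)\in\Theta=\mathcal H\times\mathbb R^d$, define
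$$Lv=f(U)+a^\top W,\qquad \|v\|^2=P(Lv)^2+\lambda J(f).$$
We show in Section 3 that this is a Hilbert norm. Define $S=S_{X,Z}$ and $S^\circ$ in $\Theta$ by
$$\langle S,v\rangle=Lv,\qquad \langle S^\circ,v\rangle=\lambda J(g_0,f).$$
The estimation error is
$$\hat v=(\hat f,\hat a),\qquad \hat f=\hat g-g_0,\qquad \hat a=(Q^\top\hat\beta,\ \hat\gamma-\gamma_0).$$

**Theorem 1 (joint Bahadur representation).** *Under (A1)–(A3) and (ID) there is a constant $C$ such that, with probability tending to one,*
$$\|\hat v\|\le C\lambda^{1/2},\qquad \Big\|\hat v-\frac1n\sum_{i=1}^n\varepsilon_iS_{X_i,Z_i}+S^\circ\Big\|\le C\lambda^{1-1/(2m)} .$$
*In particular, the remainder is $o_p(n^{-1/2})$ if $n\lambda^{2-1/m}\to0$.*

Let $K_s$ be the reproducing kernel of $\mathcal H$ for the norm $\|(f,0)\|$. Put $M_\lambda g_0(s)=\lambda J(g_0,K_s)$ and $\bar Q=\operatorname{diag}(Q,\mathrm{Id}_q)$. The limit law needs some smoothness of $R$:

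**(S)** There are nonrandom $A=A^{(n)}\in\mathcal H^d$ such that
$$\eta_n^2:=P|R(U)-A(U)|^2+\lambda\sum_jJ(A_j)=o\big(1/(n\lambda)\big).$$

**Theorem 2 (joint limit law).** *Assume in addition (S) and $n\lambda^{2-1/m}\to0$. With $h=\lambda^{1/(2m)}$,*
$$\binom{\hat\beta-\beta_0}{\hat\gamma-\gamma_0}=\bar Q\,\Omega^{-1}P_n\varepsilon\tilde W+o_p(n^{-1/2}),$$
$$\sup_{s\in I}\big|\hat f(s)+M_\lambda g_0(s)-P_n\varepsilon K_s(U)\big|=o_p\big((nh)^{-1/2}\big).$$
*If $s\in I$ and $hP\varepsilon^2K_s(U)^2\to\sigma_s^2$, then, with $\Sigma=P\varepsilon^2\tilde W\tilde W^\top$,*
$$\begin{pmatrix}\sqrt{nh}\,\{\hat g(s)-g_0(s)+M_\lambda g_0(s)\}\\ \sqrt n(\hat\beta-\beta_0)\\ \sqrt n(\hat\gamma-\gamma_0)\end{pmatrix}\xrightarrow{d}N\left(0,\begin{pmatrix}\sigma_s^2&0\\0&\bar Q\Omega^{-1}\Sigma\Omega^{-1}\bar Q^\top\end{pmatrix}\right).$$

## 3. Three lemmas

We write $x\lesssim y$ if $x\le Cy$ for a nonrandom constant $C$ independent of $n$. For random quantities, this is to hold on an event of probability tending to one. Neither the constant nor the event depends on free variables such as $v$, $g$ or $\beta$. By (A3),
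$$\lambda=h^{2m},\qquad h\to0,\qquad (nh)^{-1/2}\lesssim h^m. \tag{1}$$

Since $P(\tilde W\,Lv)=\Omega a$ and $W$ is bounded, every $v=(f,a)$ satisfies
$$|a|\lesssim\|v\|,\qquad Pf(U)^2+h^{2m}J(f)\lesssim\|v\|^2. \tag{2}$$
By (2) and Taylor's formula, $\|\cdot\|$ is equivalent, for fixed $\lambda$, to the usual norm of $H^m(D)\times\mathbb R^d$. Thus $\Theta$ is a Hilbert space, and $S$, $S^\circ$ and $K_s$ exist.

**Lemma 1.** *Let $0<\ell\le|I|$. Partition $I$ into intervals $I_j$ with lengths in $[\ell,2\ell]$, and let $I_j^+$ be the set of points of $D$ within distance $\ell$ of $I_j$. Uniformly in $\ell$ and $f\in\mathcal H$,*
$$\sum_j\sup_{I_j^+}\,(f^2+\ell^2f'^2)\lesssim\ell^{-1}\{Pf(U)^2+\ell^{2m}J(f)\}.$$

*Proof.* On $I_j^+$ write $f=\tau+r$, where $\tau$ is the Taylor polynomial of degree $m-1$ at a point of $I_j$. The integral form of the remainder and the Cauchy–Schwarz inequality give
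$$\sup_{I_j^+}(r^2+\ell^2r'^2)\lesssim\ell^{2m-1}\int_{I_j^+}(f^{(m)})^2 .$$
All norms on polynomials of degree less than $m$ are equivalent, so by scaling,
$$\sup_{I_j^+}(\tau^2+\ell^2\tau'^2)\lesssim\ell^{-1}\int_{I_j}\tau^2\lesssim\ell^{-1}\int_{I_j}f^2+\sup_{I_j}r^2 .$$
Sum over $j$, using the bounded overlap of the $I_j^+$ and the lower bound on the density. ∎

Taking $\ell=h$ and using (2), we get
$$\sup_I|f|+|Lv|\lesssim h^{-1/2}\|v\|. \tag{3}$$

**Lemma 2.** *Uniformly in $u\in\Theta$ and $v=(f,a)\in\Theta$:*

(a) $|(P_n-P)(Lu\,Lv)|\lesssim h^{m-1}\|u\|\|v\|$. *In particular,* $\|Lv\|_n\lesssim\|v\|$.

(b) $\|f'(X^\top\beta)\|_n\lesssim h^{-1}\|v\|$ *for all $\beta\in\mathcal C$ with* $\max_i|X_i^\top(\beta-\beta_0)|\le h$.

*Proof.* (a) The bilinear form in question is that of the operator $(P_n-P)(S\otimes S)$. By (3), $\|S\|\lesssim h^{-1/2}$, so the Hilbert–Schmidt norm satisfies
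$$E\|(P_n-P)(S\otimes S)\|_{\rm HS}^2\le n^{-1}P\|S\|^4\lesssim(nh^2)^{-1}\lesssim h^{2m-1}.$$
By Markov's inequality, this norm exceeds $h^{m-1}$ with probability $O(h)$.

(b) Use Lemma 1 with $\ell=h$. We have
$$E\sum_j\{(P_n-P)(U\in I_j)\}^2\le1/n=o(h^2),$$
so $\max_jP_n(U\in I_j)\lesssim h$. If $U_i\in I_j$, then $X_i^\top\beta\in I_j^+$. Hence
$$\|f'(X^\top\beta)\|_n^2\lesssim h\sum_j\sup_{I_j^+}f'^2\lesssim h^{-2}\|v\|^2. \qquad∎$$

Let $\mathcal F$ be the span of $g_0(U)$, $g_0'(U)$, the coordinates of $Z$, and the polynomials in $X$ of degree less than $m$. It is a fixed finite-dimensional space of continuous functions on the support of $(X,Z)$.

**Lemma 3.** *Let $k\in\{m-1,m\}$, and let $e$ be either $\varepsilon$ or $\varepsilon$ times a coordinate of $X$. Uniformly over $\phi=\pi+g(X^\top\beta)$ with $\pi\in\mathcal F$, $g\in H^k(D)$ and $\beta\in\mathcal C$,*
$$|P_ne\phi|\lesssim h^m\big(\|\phi\|_n+h^k\|g^{(k)}\|_{L^2(D)}\big).$$

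*Proof.* Condition on the covariates. Identify $\phi$ with the vector $n^{-1/2}(\phi(X_i,Z_i))_{i\le n}$, and put $\mathbf e=(e_i)_{i\le n}$. Then $|\phi|=\|\phi\|_n$ and $P_ne\phi=n^{-1/2}\mathbf e^\top\phi$. Put $u=h^kg^{(k)}$.

*Reduction to a quadratic form.* Fix $\beta$. Cut $D$ into $O(1/h)$ intervals of length at most $h$, and expand $g$ to degree $k-1$ at the left endpoint of each. This gives
$$\phi=\psi+Tu .$$
Here $\psi$ lies in the subspace $V\subseteq\mathbb R^n$ spanned by $\mathcal F$ and the piecewise polynomials in $X^\top\beta$, so $\dim V\lesssim1/h$. The linear map $T:L^2(D)\to\mathbb R^n$ is the integral remainder. Each of its $n$ coordinates has squared norm at most $n^{-1}h^{-2k}h^{2k-1}$, so
$$\operatorname{tr}TT^*\le1/h.$$
Neither $V$ nor $T$ depends on $\pi$, $g$ or $\mathbf e$.

Enlarge $V$ by the eigenvectors of $TT^*$ with eigenvalue greater than $1$. This adds at most $1/h$ dimensions. Let $\Pi$ and $\Pi^\perp$ be the orthogonal projections onto the enlarged space and its complement, and set
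$$\Gamma_\beta=\Pi+\Pi^\perp TT^*\Pi^\perp .$$
Then $0\le\Gamma_\beta\le\mathrm{Id}$ and $\operatorname{tr}\Gamma_\beta\lesssim1/h$. Since $\phi=\Pi\phi+\Pi^\perp Tu$, the Cauchy–Schwarz inequality gives
$$(\mathbf e^\top\phi)^2\le(\mathbf e^\top\Gamma_\beta\mathbf e)\,\big(|\phi|^2+\|u\|_{L^2}^2\big). \tag{4}$$

*The union bound.* The $e_i$ are independent, centered and, by (A2), uniformly sub-Gaussian. So there is a constant $\kappa$ with $E\exp(y^\top\mathbf e)\le\exp(\kappa^2|y|^2/2)$ for all $y\in\mathbb R^n$. With an independent standard normal vector $\zeta$,
$$E\exp\frac{\mathbf e^\top\Gamma_\beta\mathbf e}{4\kappa^2}
=E\exp\frac{\zeta^\top\Gamma_\beta^{1/2}\mathbf e}{\sqrt2\,\kappa}
\le E\exp\frac{\zeta^\top\Gamma_\beta\zeta}{4}
=\det\Big(\mathrm{Id}-\frac{\Gamma_\beta}2\Big)^{-1/2}
\le\exp\frac{\operatorname{tr}\Gamma_\beta}2 .$$
Take an $h^{4m}$-net of $\mathcal C$ with $O(h^{-4mp})=e^{o(1/h)}$ points. Markov's inequality and a union bound give $\mathbf e^\top\Gamma_\beta\mathbf e\lesssim1/h$ simultaneously on the net. By (4) and (1), the lemma holds on the net.

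*Other directions.* Subtract from $g$ its Taylor polynomial of degree $k-1$ at one point of $D$, and add that polynomial in $X^\top\beta$ to $\pi$. This changes neither $\phi$ nor $u$. Now $\|g'\|_{L^2}\lesssim\|g^{(k)}\|_{L^2}$, so
$$|g(s)-g(t)|\lesssim|s-t|^{1/2}h^{-k}\|u\|_{L^2}.$$
Moving $\beta$ to the nearest net point therefore changes the function $\phi$ by $O(h^m\|u\|_{L^2})$ in the supremum norm. Since $P_n|e|\lesssim1$, the lemma follows. ∎

## 4. Proof of Theorem 1

Put $\hat\phi=\hat g(X^\top\hat\beta)+Z^\top\hat\gamma-\mu_0$ and $\delta=|\hat\beta-\beta_0|$.

**Step 1: prediction error.** Comparing the criterion at the estimator and at the true parameter gives
$$\|\hat\phi\|_n^2+\lambda J(\hat g)\le2P_n\varepsilon\hat\phi+\lambda J(g_0).$$
By Lemma 3 with $k=m$, the square root $x$ of the left side satisfies $x^2\lesssim h^mx+h^{2m}$. Hence
$$\|\hat\phi\|_n\lesssim h^m,\qquad J(\hat g)+J(\hat f)\lesssim1. \tag{5}$$

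**Step 2: consistency.** By Taylor's formula and (5), $\hat\phi=\pi+r(X^\top\hat\beta)$ with $\pi\in\mathcal F$ and $\sup_D(|r|+|r'|)\lesssim1$. Thus $\|\pi\|_n\lesssim1$. The empirical Gram matrix of an $L^2(P)$-orthonormal basis of $\mathcal F$ tends to the identity, so the coefficients of $\pi$ are bounded.

With probability tending to one, $\hat\phi$ therefore lies in a fixed bounded equicontinuous family. By the Arzelà–Ascoli theorem this family is totally bounded in the supremum norm, so the law of large numbers for $\phi^2$ holds uniformly on it. Hence $P\hat\phi^2=o_p(1)$, and (ID) gives $\delta=o_p(1)$.

**Step 3: the rate.** Since $\hat\beta$ and $\beta_0$ are unit vectors,
$$\hat\beta-\beta_0=QQ^\top\hat\beta-\tfrac12\delta^2\beta_0,\qquad\text{so}\qquad\delta\lesssim|\hat a|\lesssim\|\hat v\|. \tag{6}$$
For $t\in[0,1]$, let $\beta_t=\beta_0+t(\hat\beta-\beta_0)$ and $G_t=\hat g'(X^\top\beta_t)-g_0'(U)$. By (6), the linearization error is
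$$\rho:=\hat\phi-L\hat v=X^\top(\hat\beta-\beta_0)\int_0^1G_t\,dt-\tfrac12\delta^2Ug_0'(U). \tag{7}$$
The function $g_0'$ is Hölder of order $1/2$ if $m=2$, and Lipschitz if $m\ge3$. In both cases,
$$|G_t|\lesssim|\hat f'(X^\top\beta_t)|+\delta^{1-1/m}. \tag{8}$$

If $\delta=0$, then $\rho=0$. Otherwise apply Lemma 1 with $\ell=\sqrt\delta$. By Step 2, with probability tending to one we have $\ell\le\min(1,|I|)$ and $|X^\top\beta_t-U|\le\ell$. Since $\ell^m\le\delta\lesssim\|\hat v\|$, the bounds (2) and (5) give
$$|\hat f'(X^\top\beta_t)|\lesssim\ell^{-3/2}(\|\hat v\|+\ell^m)\lesssim\delta^{-3/4}\|\hat v\| .$$
So $|\rho|\lesssim\delta^{1/4}\|\hat v\|$ by (6)–(8). Now Lemma 2(a) and (5) yield
$$\|\hat v\|^2\lesssim\|\hat\phi-\rho\|_n^2+\lambda J(\hat f)+h^{m-1}\|\hat v\|^2\lesssim h^{2m}+o_p(1)\|\hat v\|^2 .$$
This proves $\|\hat v\|\lesssim h^m$, the first assertion.

In particular $\delta\lesssim h^m=o(h)$, so Lemma 2(b) applies to every $\beta_t$. Returning to (8) and (7), we obtain
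$$\sup_t\|G_t\|_n\lesssim h^{m-1},\qquad\|\rho\|_n\lesssim h^{2m-1}. \tag{9}$$

**Step 4: the expansion.** Let $v=(f,a)$ with $a=(\theta,\gamma)$ and $\|v\|=1$. With probability tending to one, the first coordinate of $\hat\beta$ is positive. The path
$$t\mapsto\Big(\hat g+tf,\ \frac{\hat\beta+tQ\theta}{|\hat\beta+tQ\theta|},\ \hat\gamma+t\gamma\Big)$$
is then admissible for small $|t|$. At $t=0$, its second component has derivative $b=Q\theta-\hat\beta\hat\beta^\top Q\theta$, and $|b-Q\theta|\lesssim\delta$. The fitted function has derivative $Lv+\Delta$, where
$$\Delta=\int_0^1X^\top(\hat\beta-\beta_0)\,f'(X^\top\beta_t)\,dt+X^\top b\;G_1+X^\top(b-Q\theta)\,g_0'(U).$$
The criterion is stationary at $t=0$, that is,
$$P_n(\varepsilon-\hat\phi)(Lv+\Delta)=\lambda J(\hat g,f). \tag{10}$$

The integrand and the other two terms of $\Delta$ have the form $(X^\top y)\phi$, with $\phi=\pi+g(X^\top\beta)$ as in Lemma 3 for $k=m-1$. Write $N=\|\phi\|_n+h^{m-1}\|g^{(m-1)}\|_{L^2}$. Then:

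- for $\phi=f'(X^\top\beta_t)$, we have $|y|\lesssim h^m$ and $N\lesssim h^{-1}$, by Lemma 2(b) and (2);
- for $\phi=G_1$, we have $|y|\lesssim1$ and $N\lesssim h^{m-1}$, by (9) and (5);
- for $\phi=g_0'(U)\in\mathcal F$, we have $|y|\lesssim h^m$ and $N\lesssim1$.

In each case $|y|N\lesssim h^{m-1}$. The boundedness of $X$ and Lemma 3 therefore give
$$\|\Delta\|_n\lesssim h^{m-1},\qquad|P_n\varepsilon\Delta|\lesssim h^{2m-1}. \tag{11}$$

Finally, by (10) and $\hat\phi=L\hat v+\rho$,
$$\begin{aligned}
\langle\hat v-P_n\varepsilon S+S^\circ,v\rangle
&=P(L\hat v\,Lv)+\lambda J(\hat g,f)-P_n\varepsilon Lv\\
&=(P-P_n)(L\hat v\,Lv)-P_n\rho Lv+P_n\varepsilon\Delta-P_n\hat\phi\Delta .
\end{aligned}$$
Each of the four terms is $\lesssim h^{2m-1}$ in absolute value: the first by Lemma 2(a), the second by (9), the third by (11), and the fourth by (5) and (11). Taking the supremum over $\|v\|=1$ completes the proof. ∎

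## 5. Proof of Theorem 2

Theorem 1 says that, uniformly in $v=(f,a)$,
$$\langle\hat v,v\rangle=P_n\varepsilon Lv-\lambda J(g_0,f)+o_p(n^{-1/2})\|v\|. \tag{12}$$
We insert two choices of $v$.

**The coefficients.** Since $n\lambda\to\infty$, condition (S) gives $\eta_n\to0$. Take $f=-A_j$, and let $a$ be the $j$th coordinate vector. Then $Lv=\tilde W_j+(R_j-A_j)(U)$ and $\|v\|\lesssim1$.

By the Cauchy–Schwarz inequality, the left side of (12) is $(\Omega\hat a)_j+O(\eta_n\|\hat v\|)$. The right side is
$$P_n\varepsilon\tilde W_j+O_p(\eta_nn^{-1/2})+O(\eta_n\sqrt\lambda)+o_p(n^{-1/2}).$$
Since $\|\hat v\|\lesssim\sqrt\lambda$ and $\eta_n\sqrt\lambda=o(n^{-1/2})$, we get
$$\Omega\hat a=P_n\varepsilon\tilde W+o_p(n^{-1/2}).$$
In particular $\hat a=O_p(n^{-1/2})$, and (6) gives the first expansion.

**The link.** For $s\in I$ put $\bar K_s=\sqrt h\,K_s$. By (3), $\|(\bar K_s,0)\|\lesssim1$ and $|\bar K_s(U)|\lesssim h^{-1/2}$. We claim that
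$$\sup_{s\in I}|P\,\xi\bar K_s(U)|\to0\qquad\text{for every }\xi\in L^2(P). \tag{13}$$
We may replace $\xi$ by $E(\xi\mid U)$. Since $\bar K_s(U)$ is bounded in $L^2(P)$, by density it suffices to treat $\xi=\psi(U)$ with $\psi\in\mathcal H$. In that case the reproducing property gives
$$P\psi(U)\bar K_s(U)=\sqrt h\,\psi(s)-\lambda J(\psi,\bar K_s)=O(\sqrt h+\sqrt\lambda),$$
which proves (13).

With $v=(\bar K_s,0)$, equation (12) becomes
$$\sqrt h\,\{\hat f(s)+M_\lambda g_0(s)\}=P_n\varepsilon\bar K_s(U)-\hat a^\top P\,W\bar K_s(U)+o_p(n^{-1/2}).$$
By (13), the term containing $\hat a$ is $o_p(n^{-1/2})$ uniformly in $s$. This is the second expansion.

**The limit.** By (13) with $\xi=\varepsilon^2\tilde W_j$, the covariance matrix of the centered vector $\varepsilon(\bar K_s(U),\tilde W)$ tends to $\operatorname{diag}(\sigma_s^2,\Sigma)$. Its fourth moment is $O(1/h)=o(n)$. Lyapunov's central limit theorem finishes the proof. ∎

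## 6. Comparison with the printed statements

This section is not used in the proofs above. Put $\sigma^2=E(\varepsilon^2\mid X,Z)$.

### The hypotheses

In [7] the link is defined on $I$, which is the case $D=I$. Assumption 2 of [7] gives (A2) and (A3). Here we read its almost sure bound on the conditional exponential moment as a uniform bound. The proof in [7] requires this reading when it applies [8, Lemma 8.4] and when it bounds $\sigma^2$.

Assumption 1 of [7] contains our density condition and a lower bound on $E(\sigma^2\mid U)$. Its rank condition says that the matrix $\Omega_\sigma$ defined by
$$a^\top\Omega_\sigma a=\min_\psi P\sigma^2\{a^\top W-\psi(U)\}^2$$
is positive definite. Since $\sigma^2$ is bounded, $\Omega_\sigma\le C\Omega$, so (A1) holds.

Assumption 4 of [7] implies $\sqrt n\,\lambda^{-1/(4m)}\lambda^{3/4}\to0$, that is, $nh^{3m-1}\to0$. This implies our condition $n\lambda^{2-1/m}=nh^{4m-2}\to0$. Together with (1), it also forces $m\ge3$. For $m=2$, our condition allows $n^{-4/5}\lesssim\lambda=o(n^{-2/3})$.

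Theorem 2.8 of [7] uses a basis $(\varphi_j)$ that, once the weight is removed, is orthonormal for the law of $U$ and diagonalizes $J$, say with eigenvalues $\nu_j$. It assumes that $R=\sum_jc_j\varphi_j$ satisfies $\sum_j\nu_j^\alpha|c_j|^2<\infty$, and that $n\lambda^{1+\alpha}\to0$, for some $\alpha\in(1/(2m),1]$. This implies (S), because $A=\sum_{\lambda\nu_j\le1}c_j\varphi_j$ gives
$$\eta_n^2=\sum_j\min(1,\lambda\nu_j)|c_j|^2\lesssim\lambda^\alpha .$$

When $\sigma^2\equiv1$ we have $\Sigma=\Omega$, and Theorems 1 and 2 give the conclusions of Theorems 2.2 and 2.7–2.9 of [7] as printed.

### The variance weight

The printed Theorem 2.7 defines the norm and the representers $S$, $S^\circ$ through
$$\langle u,v\rangle_\sigma=\langle u,v\rangle+\Lambda(u,v),\qquad\Lambda(u,v)=P(\sigma^2-1)Lu\,Lv .$$
Its proof (in Lemma C.1 there) identifies this form with the expected Hessian of the unweighted, linearized criterion. The next result shows that Theorem 1 contains every case in which the printed formula is correct.

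**Proposition 3.** *Under the assumptions of [7] and (ID), the printed representation holds if and only if $\Lambda\equiv0$. In particular, it fails for every constant $\sigma^2\ne1$.*

*Proof.* If $\Lambda\equiv0$, it follows from Theorem 1.

Conversely, the printed representation is (12) with the inner product $\langle\cdot,\cdot\rangle_\sigma$. Suppose it holds, and fix $v$. Subtracting (12) gives $\Lambda(\hat v,v)=o_p(n^{-1/2})$.

Define the nonrandom element $u_n=(f_n,a_n)$ by $\langle\cdot,u_n\rangle=\Lambda(\cdot,v)$. Then $\|u_n\|\lesssim1$. Applying (12) to $u_n$ shows that $\sqrt nP_n\varepsilon Lu_n$ differs from a nonrandom sequence by $o_p(1)$. By (3), $P(\varepsilon Lu_n)^4\lesssim1/h=o(n)$, so Lyapunov's theorem forces $P\sigma^2(Lu_n)^2\to0$.

Since $\Omega_\sigma$ is positive definite, $a_n\to0$. Since $E(\sigma^2\mid U)$ is bounded below, it follows that $Pf_n(U)^2\to0$. Thus $Lu_n\to0$ in $L^2(P)$. For every fixed $w\in\Theta$,
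$$\Lambda(w,v)=\langle w,u_n\rangle=P(Lw\,Lu_n)+O(\sqrt\lambda)\to0 .$$
The left side does not depend on $n$, so it is zero. ∎

### Identifiability

Some condition like (ID) is necessary. Let $X$ be uniform on the unit sphere of $\mathbb R^3$, and let $b_1,b_2,b_3$ be orthonormal vectors with positive first coordinates. Put $Z=(X^\top b_3)^2$, and take independent standard normal errors. Then
$$(X^\top b_1)^2=\{1-(X^\top b_2)^2\}-Z$$
represents one regression function with two different directions.

Both representations satisfy the numbered assumptions of [7] on the model. Indeed, the index is uniform on $[-1,1]$. Given the index, and for a suitable $Q$, the coordinates of $W$ are almost surely nonzero multiples of $\cos\omega$, $\sin\omega$ and $\sin^2\omega$, with $\omega$ a uniform angle. So $\Omega$ is nonsingular. No estimator is consistent for both directions.

The first coordinate of $\beta_0$ must also be positive. If it were zero, the constraint $\hat\beta\in\mathcal B$ would rule out the nondegenerate centered normal limit in that coordinate.

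The proof in [7] uses two identifiability properties:

1. **Uniqueness**, in its Lemma B.3, through [5]. The first coordinate of $\beta_0$ is positive, and $g(X^\top\beta)+Z^\top\gamma=\mu_0$ almost surely, with $g\in\mathcal H$ and $\beta$ in the closure of $\mathcal B$, implies $\beta=\beta_0$.
2. **No collinearity**, in the proof of its Theorem B.1. For every unit vector $\beta$, the variables $1,X^\top\beta,\dots,(X^\top\beta)^{m-1}$ and the coordinates of $Z$ are linearly independent in $L^2(P)$.

These imply (ID). Otherwise there would be a sequence with $J(g_k)\le M$, $\beta_k\to\beta\ne\beta_0$ and $g_k(X^\top\beta_k)+Z^\top\gamma_k\to\mu_0$ in $L^2(P)$. The Taylor remainders of the $g_k$ are uniformly bounded. By property 2, so are their Taylor coefficients and the $\gamma_k$. Thus $(g_k)$ is bounded in $H^m(D)$. Along a subsequence, $\gamma_k$ converges and $g_k$ converges uniformly to an element of $\mathcal H$. The limit contradicts property 1.

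Finally, the separation condition in (ID) enters our proof only in Step 2. It can therefore be replaced by consistency of $\hat\beta$, which the conclusion itself implies.
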